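\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[On the loss of geometry in hyperbolic random graphs]{On the loss of geometry in random graphs on spaces of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the binomial model of random graphs on the hyperbolic plane in the sparse hot regime, where the inverse temperature $\beta$ is less than $1$ and the average degree is bounded. These graphs have the same local limit as the Chung--Lu model, which has no geometry. We determine the exact temperature at which the geometry is lost. If $\Delta$ is the mean excess degree, then the angular coordinates of the vertices can be estimated from the graph, with positive correlation, if and only if $\beta>2/(1+\sqrt\Delta)$. Above this value a polynomial-time algorithm succeeds. At and below it every estimator fails. In particular, when the power-law exponent of the degrees lies in $(2,3]$, the geometry can be recovered at every temperature.

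When the average degree is at least $9$, we also show that the graph is mutually contiguous with the Chung--Lu model below the threshold, and asymptotically singular to it otherwise. For smaller degrees we prove contiguity below the threshold provided that $\beta<1/2$. The main tool is a new sharp entropy inequality for the Riesz kernel on the circle.
\end{abstract}

\maketitle

\section{Introduction}

Random graphs whose edges depend on the positions of random points go back to Gilbert~\cite{Gilbert}. In 2010, Krioukov et al.~\cite{Krioukov} proposed placing the points on the hyperbolic plane, in order to explain the power laws and the clustering seen in real networks. Rigorous work on their model began with Gugelmann, Panagiotou and Peter~\cite{GPP} at zero temperature, and with Fountoulakis~\cite{F} at an arbitrary inverse temperature $\beta$. The latter paper found a transition in the degrees at $\beta=1$. It also observed that averaging over the angles turns the edge probabilities into those of a Chung--Lu graph~\cite{CL}, although the edges remain dependent. Candellero and Fountoulakis~\cite{CF} later showed that clustering disappears at $\beta=1$.

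In applications only the graph is observed, and the coordinates have to be inferred from it, as was done for the Internet in~\cite{BPK}. For $\beta<1$ a sparse hyperbolic random graph is locally a tree, and this range is often called non-geometric. But does the graph really forget its geometry there, and when does the analogy with the Chung--Lu model become exact? We show that there is a second phase transition, inside the hot regime, and we locate it.

\subsection{Random geometric graphs on a hyperbolic space}

Fix $\zeta,\alpha,\nu>0$ and $0<\beta<1$, and define $R$ by $N=\nu e^{\beta\zeta R/2}$. On the hyperbolic plane of curvature $-\zeta^2$, take $N$ independent points with polar coordinates $(r_v,\theta_v)$. Here $\theta_v$ is uniform and, independently, $r_v$ has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R]$. Given the points, join each pair independently with probability
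$$p_{u,v}=\frac1{1+\exp\left(\frac{\beta\zeta}{2}(d(u,v)-R)\right)},$$
where $d$ is the hyperbolic distance. We call the resulting graph $\G$. This choice of $R$ is the one made in~\cite{Krioukov} for the hot regime, and it keeps the graph sparse. With the smaller radius used in~\cite{F}, the degrees grow polynomially.

As in~\cite{F}, the \emph{type} of $v$ is $t_v=R-r_v$. Its \emph{weight} is $w_v=e^{\beta\zeta t_v/2}$. The weights converge in law to a variable $w$ with $\Pr[w>y]=y^{-\gamma}$ for $y\ge1$, where $\gamma=2\alpha/(\beta\zeta)$. We assume throughout that $\gamma>1$. Set
$$C_\beta=\frac{\Gamma(\frac{1-\beta}2)}{\sqrt\pi\,\Gamma(1-\frac\beta2)},\qquad W(\theta)=W_\beta(\theta)=\frac{|\sin(\theta/2)|^{-\beta}}{C_\beta},\qquad \kappa=\nu C_\beta,\qquad q_{u,v}=\frac{\kappa w_uw_v}N .$$
Integrals, densities and convolutions on the circle always refer to the measure $d\theta/2\pi$. Thus $W$ is a probability density. The \emph{Chung--Lu graph} with the same weights has independent edges with probabilities $\min\{q_{u,v},1\}$.

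In both graphs the degree of a vertex converges to a mixed Poisson variable $X$ with parameter $\kappa w\,\E w$, which follows a power law with exponent $\gamma+1$. The average degree is $\kappa(\E w)^2$, and the \emph{mean excess degree} is
$$\Delta=\frac{\E X(X-1)}{\E X}=\kappa\,\E w^2=\begin{cases}\nu C_\beta\,\dfrac{\alpha}{\alpha-\beta\zeta},&\text{if }\alpha>\beta\zeta,\\[1mm] \infty,&\text{otherwise.}\end{cases}$$

\subsection{Results}

Put
$$\lambda=\frac\beta{2-\beta},\qquad \Lambda=\Delta\lambda^2,\qquad \beta_c=\frac2{1+\sqrt\Delta}.$$
Then $\Lambda>1$ if and only if $\beta>\beta_c$, and $\beta_c$ depends only on the degree distribution.

The angles can only be identified up to a rotation and a reflection. We therefore measure the quality of an estimate $\hat\theta$ by its \emph{overlap}
$$\ov(\hat\theta)=\max_{\pm}\Bigl|\frac1N\sum_v e^{i(\hat\theta_v\pm\theta_v)}\Bigr|.$$
Our main theorem covers all values of the parameters, including the critical ones.

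\begin{theorem}\label{thm:Recovery}
Let $0<\beta<1$ and $\gamma>1$.
\begin{enumerate}
\item[1.] If $\beta\le\beta_c$, then the total variation distance between the uniform law and the conditional law of $\theta_1-\theta_2$, given $\G$ and all the types, tends to $0$ in probability. Consequently, $\E\ov(\hat\theta)\to0$ for every estimator based on $\G$ and the types.
\item[2.] If $\beta>\beta_c$, then there is a randomised polynomial-time algorithm which, given only $\G$, returns $\hat\theta$ with $\liminf_{N\to\infty}\E\ov(\hat\theta)>0$.
\end{enumerate}
\end{theorem}

Next, let $P_N$ be the joint law of $\G$ and the types, and let $Q_N$ be the corresponding law for the Chung--Lu graph. These are \emph{mutually contiguous} if, for every sequence of events, $P_N(A_N)\to0$ is equivalent to $Q_N(A_N)\to0$. They are \emph{asymptotically singular} if their total variation distance tends to $1$.

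\begin{theorem}\label{thm:Contiguity}
Let $0<\beta<1$ and $\gamma>1$.
\begin{enumerate}
\item[1.] If $\beta<\min\{\beta_c,1/2\}$, then $P_N$ and $Q_N$ are mutually contiguous.
\item[2.] If $\beta\ge\min\{\beta_c,2/3\}$, then they are asymptotically singular.
\end{enumerate}
\end{theorem}

Since $\Delta$ is at least the average degree, we obtain the following.

\begin{corollary}
If $\Delta\ge9$, and in particular if the average degree is at least $9$, then $P_N$ and $Q_N$ are mutually contiguous for $\beta<\beta_c$ and asymptotically singular for $\beta\ge\beta_c$.
\end{corollary}

In the contiguous range, the two models have exactly the same a.a.s.\ properties. We do not settle contiguity for $1/2\le\beta<\min\{\beta_c,2/3\}$, a range which is non-empty only when $\Delta<9$.

The first part of each theorem rests on the next inequality. For a probability density $f$ on the circle, write $D(f)=\int f\log f$.

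\begin{theorem}\label{thm:Entropy}
For every $0<\beta<1$ and every probability density $f$ on the circle,
$$D(W_\beta*f)\le\Bigl(\frac\beta{2-\beta}\Bigr)^2D(f).$$
\end{theorem}

The constant is best possible, as is seen from $f=1+\eps\cos\theta$ with $\eps\to0$.

\subsection{Weak geometry in models of real networks}

Van der Kolk, Serrano and Bogu\~n\'a~\cite{KSB} found that many real networks are best fitted with $\beta<1$, and they asked how well the coordinates can then be recovered. Their experiments used a variant of the model based on arc length, with a few thousand vertices and a power-law exponent $\tau\in(2,3)$. Their embedding method broke down near $\beta=2/\tau$. For these exponents $\beta_c=0$, so Theorem~\ref{thm:Recovery} shows that correlated recovery in the hyperbolic model meets no such barrier as $N\to\infty$. For the same exponents, Michielan and Stegehuis~\cite{MS} found degree-restricted subgraph counts that detect the presence of geometry at every temperature. This anticipates the corresponding case of the second part of Theorem~\ref{thm:Contiguity}. To our knowledge, no threshold for recovery and no contiguity result was known in the hot regime.

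\subsection{The binomial model vs the block model}

The condition $\Lambda>1$ is the \emph{Kesten--Stigum bound}. It is the threshold for recovery in the symmetric block model with two communities~\cite{Massoulie,MNS1,MNS2}. In general it is not the threshold: it already fails with five communities~\cite{AS,Sly}. For continuous labels, Abbe, Li and Sly~\cite{ALS} gave an algorithm above this bound for a class of bounded kernels, and Eldan, Mikulincer and Pieters~\cite{EMP} proved that it is sharp on regular trees for Gaussian kernels on the circle. Our kernel is unbounded, it is not square integrable when $\beta\ge1/2$, and the weights are heavy-tailed and hidden.

We borrow several ideas. The reduction to a tree follows~\cite{MNS1}. The use of entropy contraction on trees is due to Formentin and K\"ulske~\cite{FK} and, in the form needed here, to Gu and Polyanskiy~\cite{GP}. The algorithm sums over self-avoiding walks by colour coding, as Hopkins and Steurer~\cite{HS} do for block models. Passing from non-recovery to contiguity through a second moment restricted to small overlaps is in the spirit of Mossel, Sly and Sohn~\cite{MSS}.

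The main new ingredient is Theorem~\ref{thm:Entropy}. Lieb's sharp Hardy--Littlewood--Sobolev inequality~\cite{Lieb} gives it directly with $\lambda$ in place of $\lambda^2$, which does not locate the threshold. We combine the two endpoint forms of that inequality with a rescaling argument. One of these forms, Beckner's logarithmic Sobolev inequality, was used together with a comparison of multipliers by Frank and Ivanisvili~\cite{FI} for a different semigroup.

\subsection{Outline}

Section~\ref{sec:Prelim} collects estimates on $p_{u,v}$ and $W$. Theorem~\ref{thm:Entropy} is proved in Section~\ref{sec:Entropy}, Theorem~\ref{thm:Recovery} in Section~\ref{sec:Recovery} and Theorem~\ref{thm:Contiguity} in Section~\ref{sec:CL}.

\section{Preliminaries}\label{sec:Prelim}

The letters $c,C$ denote positive constants. They may depend on the parameters and on quantities already fixed, but not on $N$. We abbreviate $p_{u,v}$, $q_{u,v}$ and $W(\theta_u-\theta_v)$ to $p$, $q$ and $W$. Note that $C_\beta\ge1$ and $W\ge1/C_\beta$.

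\begin{lemma}\label{lem:p}
For any two points, $\dfrac{qW}{1+CqW}\le p\le qW$.
\end{lemma}

\begin{proof}
Let $\sigma=|\sin((\theta_u-\theta_v)/2)|$, $d=d(u,v)$ and $A=\sigma^2e^{\zeta(r_u+r_v)}$. The hyperbolic law of cosines can be written as
$$2\cosh(\zeta d)=A+\sigma^4/A+2(1-\sigma^2)\cosh(\zeta(r_u-r_v)).$$
The right-hand side is at least $A+1/A$ when $A>1$, and it is always at most $A+2e^{\zeta(t_u+t_v)}$. Hence $A\le e^{\zeta d}\le A+2e^{\zeta(t_u+t_v)}$. Multiplying by $e^{-\zeta R}$ and raising to the power $\beta/2$, we get
$$\frac1{qW}\le\frac1p-1\le\frac1{qW}+2q.$$
This proves the upper bound, and the lower bound when $q\le1$. When $q>1$, the inequality $d\le r_u+r_v$ gives $1/p-1\le C_\beta/q\le C_\beta$, which suffices.
\end{proof}

In particular,
\begin{equation}\label{eq:p}
p\ge c\min\{q,1\},\qquad 0\le qW-p\le C(qW)^r\quad\text{for }1\le r\le2.
\end{equation}

The density of a type on $[0,R]$ is $\alpha e^{-\alpha t}(1-e^{-2\alpha(R-t)})(1-e^{-\alpha R})^{-2}$. Its total variation distance from the exponential law is at most $2e^{-\alpha R}=O(N^{-\gamma})=o(1/N)$. So we may assume from now on that the weights are independent copies of $w$. If a type exceeds $R$, we set $p=1$ for all pairs containing that vertex. Then Lemma~\ref{lem:p} remains valid. We write $x_v=(w_v,\theta_v)$ and denote its law by $\mathsf m$.

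The Fourier coefficients of $W$ are classical:
\begin{equation}\label{eq:Fourier}
\widehat W(\pm k)=\lambda_k:=\prod_{j=0}^{k-1}\frac{j+\beta/2}{j+1-\beta/2}.
\end{equation}
They decrease with $k$, and $\lambda_1=\lambda$. On the circle, Lieb's inequality~\cite{Lieb} states that $\int F\,(W_\beta*F)\le\|F\|_{2/(2-\beta)}^2$. Differentiating it at $\beta=1$ and at $\beta=0$ gives two known inequalities. The first is Beckner's logarithmic Sobolev inequality~\cite{B97}: for every smooth real $F$,
\begin{equation}\label{eq:LSI}
\Ent(F^2):=\int F^2\log\frac{F^2}{\int F^2}\le2\sum_{k\ne0}h_{|k|}|\widehat F(k)|^2,\qquad h_k=\sum_{j=0}^{k-1}\frac1{2j+1}.
\end{equation}
The second is the dual form of the Lebedev--Milin inequality~\cite{B93,CarlenLoss}: for every probability density $f$,
\begin{equation}\label{eq:LM}
\sum_{k\ge1}\frac{|\widehat f(k)|^2}k\le D(f).
\end{equation}

\section{The contraction of entropy}\label{sec:Entropy}

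Here we establish Theorem~\ref{thm:Entropy}. Let $P_r$ be the Poisson kernel, with Fourier coefficients $r^{|k|}$. Convolution with $P_r$ does not increase $D$, and $D$ is lower semicontinuous in $L^1$. So we may assume that $f$ is smooth and positive.

We first embed $W$ in a Markov semigroup. Put $b=1-\beta$ and
$$\ell_j=\log\frac{j+1-\beta/2}{j+\beta/2}=2\artanh\frac b{2j+1},\qquad L_k=\sum_{j<k}\ell_j=-\log\lambda_k.$$
Since $\artanh y\ge y$,
\begin{equation}\label{eq:Spectral}
L_k\ge\ell_0+2b(h_k-1)\qquad\text{for }k\ge1.
\end{equation}
With $m(r)=\int_{\beta/2}^{1-\beta/2}r^{s-1}ds$ we have $\ell_j=\int_0^1r^jm(r)\,dr$. Therefore
$$L_k=\int(1-\cos k\theta)J(\theta),\qquad\text{where }J(\theta)=\int_0^1P_r(\theta)\frac{m(r)}{1-r}\,dr.$$
The bound $P_r\ge(1-r)/(1+r)$ and the Cauchy--Schwarz inequality give $J\ge\ell_0^2/(\ell_0+\ell_1)$. As $\ell_1\le\ell_0/3$ and $\ell_1\le2b$, it follows that
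\begin{equation}\label{eq:J}
J\ge\max\{3\ell_0/4,\ \ell_0-2b\}.
\end{equation}

Thus convolution with $W$ is the time-one map of the L\'evy process on the circle with jump density $J$. Its Dirichlet form is
$$\mathcal E_J(f,g)=\frac12\iint J(\theta-\phi)(f(\theta)-f(\phi))(g(\theta)-g(\phi)).$$
Along the semigroup, $\frac d{dt}D(f_t)=-\mathcal E_J(f_t,\log f_t)$. So if $\mathcal E_J(f,\log f)\ge aD(f)$ for all smooth positive densities, then the time-one map contracts $D$ by the factor $e^{-a}$. The same applies to any other non-negative even jump density. We shall also use the elementary inequality
\begin{equation}\label{eq:SV}
(y^2-z^2)\log(y^2/z^2)\ge4(y-z)^2\qquad\text{for }y,z>0.
\end{equation}
We write $F=\sqrt f$ and distinguish two cases.

\subsection{The case $\beta\le0.48$}

By~\eqref{eq:J}, the function $J'=J-(\ell_0-2b)$ is non-negative. By~\eqref{eq:Spectral}, its multipliers $L_k-\ell_0+2b$, for $k\ge1$, are at least $2bh_k$. Hence~\eqref{eq:SV} and~\eqref{eq:LSI} give
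$$\mathcal E_{J'}(f,\log f)\ge4\mathcal E_{J'}(F,F)\ge4bD(f).$$
Let $1+u$ be the image of $f$ under the time-one map of $J'$, and let $\tau=e^{2b-\ell_0}\le1$. Then
$$W*f=1+\tau u,\qquad D(1+u)\le e^{-4b}D(f)=(\lambda/\tau)^2D(f).$$
For $a=\beta/2\le0.24$ and $j\ge1$ we have
$$j(j+1-a)^2-(j+1)(j+a)^2=(1-4a)j(j+1)-a^2>0.$$
Induction in~\eqref{eq:Fourier} now shows that $\lambda_k^2\le\lambda^2/k$. So by~\eqref{eq:LM},
$$\frac12\int u^2=\tau^{-2}\sum_{k\ge1}\lambda_k^2|\widehat f(k)|^2\le(\lambda/\tau)^2D(f).$$
Finally, the function $\Phi(u)=(1+u)\log(1+u)-u$ satisfies
$$\Phi(\tau u)\le\tau^2\bigl[(1-\tau)u^2/2+\tau\Phi(u)\bigr].$$
Indeed, both sides and their first derivatives vanish at $0$, and the second derivatives compare because $1/(1+\tau u)\le1-\tau+\tau/(1+u)$, by convexity. Integration gives $D(W*f)\le\lambda^2D(f)$.

\subsection{The case $\beta\ge0.48$}

We show that $\mathcal E_J(f,\log f)\ge2\ell_0D(f)$, which is enough because $e^{-\ell_0}=\lambda$. For a smooth real function $G$, put $X(G)=2\Ent(G^2)-4\Var G$. Put also
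$$Y=\int(f-1)\log f-4\Var F,\qquad Z=4\sum_{k\ne0}(h_{|k|}-1)|\widehat F(k)|^2 .$$
Observe that $Y=\mathcal E_1(f,\log f)-4\mathcal E_1(F,F)$, where $\mathcal E_1$ is the form with constant jump density $1$. In the present case $2b/\ell_0=b/\artanh b\ge0.52/\artanh0.52>9/10$. So~\eqref{eq:SV}, \eqref{eq:J} and~\eqref{eq:Spectral} give
$$\mathcal E_J(f,\log f)\ge4\mathcal E_J(F,F)+\tfrac34\ell_0Y\ge\ell_0\bigl(4\Var F+\tfrac9{10}Z+\tfrac34Y\bigr).$$
It remains to prove that
\begin{equation}\label{eq:XYZ}
X(F)\le\tfrac9{10}Z+\tfrac34Y .
\end{equation}

Inequality~\eqref{eq:LSI} only says that $X(F)\le Z$. However, $X$ is of third order in $F-1$, whereas $Z$ is quadratic. We therefore gain by applying~\eqref{eq:LSI} to a magnified copy of $F$. Write $F=1+v$ and $s=10/9$. Then~\eqref{eq:LSI} gives
\begin{equation}\label{eq:Magnified}
s^{-3}X(1+sv)\le Z/s=\tfrac9{10}Z.
\end{equation}
Let $V=\int v^2$. Since $\int F^2=1$, we have $\int v=-V/2$, $\Var F=V-V^2/4$ and $\int(1+sv)^2=1+(s^2-s)V$. Define
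$$e(v)=2(1+v)^2\log|1+v|-2v-3v^2,\qquad y(v)=2v(2+v)\log(1+v)-4v^2 .$$
Substitution gives $X(F)=2\int e(v)+V^2$ and $Y=\int y(v)+V^2$. It also gives
$$X(1+sv)=2\int e(sv)+s^2V^2-2\Phi\bigl((s^2-s)V\bigr)\ge2\int e(sv)+s^3(2-s)V^2,$$
where we used that $\Phi(u)\le u^2/2$ for $u\ge0$. With $d(v)=e(v)-s^{-3}e(sv)$, we conclude that
$$X(F)-s^{-3}X(1+sv)\le\int2d(v)+\tfrac19V^2.$$
Together with~\eqref{eq:Magnified}, the following claim yields~\eqref{eq:XYZ} and completes the proof of Theorem~\ref{thm:Entropy}.

\begin{claim}
For every $v>-1$ we have $2d(v)\le\frac34y(v)$.
\end{claim}

\begin{proof}
Both $d$ and $y$ vanish at $0$, together with their first two derivatives. For $v\ge-4/5$,
$$y'''(v)=\frac{4v(2+v)}{(1+v)^3},\qquad 2d'''(v)=\frac29\cdot\frac{(1+v)^2}{(2+v)(1+sv)}\;y'''(v).$$
The middle fraction lies in $(0,1]$, since $(2+v)(1+sv)-(1+v)^2=1+\frac{11}9v+\frac19v^2>0$. As $y'''$ has the sign of $v$, Taylor's formula gives $0\le2d\le\frac29y$ in this range.

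Now let $-1<v<-4/5$. The sign of $y'''$ shows that $y$ decreases on $(-1,0)$. So $y(v)\ge y(-4/5)=1.92\log5-2.56>1/2$. On the other hand,
$$d(v)=\int_1^s\sigma^{-4}\omega(\sigma v)\,d\sigma,\qquad\omega(u)=3e(u)-ue'(u)=2(1+u)(3+u)\log|1+u|-6u-5u^2.$$
On $[-1,-4/5]$ the logarithmic term is non-positive and $-6u-5u^2\le9/5$. On $[-10/9,-1]$ the logarithmic term is at most $\frac49\log9<1$ and $-6u-5u^2\le1$. Thus $\omega\le2$ throughout, and $2d(v)\le\frac43(1-s^{-3})<3/8$.
\end{proof}

\section{The recovery of the angles}\label{sec:Recovery}

\subsection{The regime $\beta\le\beta_c$}

We first reduce the problem to a tree. For use in Section~\ref{sec:CL}, we allow the graph to be the union of one or two \emph{layers}. These are independent given the points, and they are observed separately. We assume that the connection probability $p^{(i)}(x,x')$ of layer $i$ is at most $CqW$, and that $Np^{(i)}$ converges almost everywhere to a kernel $K_i$.

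Consider the branching process whose root $o$ has law $\mathsf m$, and in which the children of $x$ in layer $i$ form a Poisson process with intensity $K_i(x,x')\,\mathsf m(dx')$. Let $Y_n$ consist of generations $0,\dots,n$ with their weights and layers, together with the angles of generation $n$. Let $\eps_n$ be the total variation distance between the law of $(\theta_o,Y_n)$ and the product of its marginals.

\begin{lemma}\label{lem:Reduction}
If $\eps_n\to0$, then the conditional law of $\theta_1-\theta_2$, given the layers and the weights, converges in probability to the uniform law in total variation.
\end{lemma}

\begin{proof}
Fix $n$ and run a breadth-first search from vertex $1$. For each vertex at distance less than $n$, we expose its edges to the vertices not yet found, and the positions of the new neighbours. We call such a vertex \emph{processed}. Let $p$ now denote the connection probability of the union. Given the history of the search, the points not yet found are independent. Their density with respect to $\mathsf m$ is proportional to $\prod_a(1-p(x_a,\cdot))$, where $a$ runs over the processed vertices.

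For almost every $x$, dominated convergence gives
$$Np^{(i)}(x,\cdot)\to K_i(x,\cdot)\ \text{ in }L^1(\mathsf m),\qquad N\int p(x,x')^2\,\mathsf m(dx')\to0 .$$
By the first limit, the search tree with its positions converges in total variation to the first $n$ generations of the branching process. By the second, for a fixed history, the law of each point not found has $\chi^2$-divergence $o(1/N)$ from $\mathsf m$. So these points are jointly within $o(1)$, in total variation, of a fresh sample from $\mathsf m$. Moreover, a.a.s.\ vertex $2$ is not found and there are no further edges among the vertices found.

All remaining edges are generated from the positions of unprocessed vertices, and the labels are exchangeable. Hence, up to $o(1)$ in total variation, the layers, the weights and $\theta_2$ can be generated from $Y_n$ and independent randomness. Their joint law with $\theta_1$ is thus within $2\eps_n+o(1)$ of the product of the marginals. Now let $n\to\infty$.
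\end{proof}

For $\G$ itself there is one layer, and~\eqref{eq:p} gives $K_1(x,x')=\kappa ww'W(\theta-\theta')$.

\begin{lemma}\label{lem:Tree}
For this kernel, $\eps_n\to0$ whenever $\Lambda\le1$.
\end{lemma}

\begin{proof}
The weighted tree is independent of the angles, and the angular increments along its edges are independent with density $W$. A child has a size-biased weight, so its number $\xi$ of children has mean $\Delta$.

Let $\theta$ be the angle of a vertex, let $\theta'$ be the angle of a child, and let $Z_n$ be the data $Y_n$ of the subtree of that child. If $f_n$ is the conditional law of $\theta'$ given $Z_n$, then that of $\theta$ is $g_n=W*f_n$. Write $I$ for mutual information and put $j_n=I(\theta;Z_n)=\E D(g_n)$. Then $j_0=D(W)<\infty$. Let $i_n$ be the mutual information between two copies of $Z_n$ that are conditionally independent given $\theta$.

By the chain rule, $k$ such copies carry at most $kj_n-i_n\one_{\{k\ge2\}}$ information about $\theta$. Theorem~\ref{thm:Entropy} therefore gives
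$$j_{n+1}\le\lambda^2I(\theta';Z_{n+1})\le\Lambda j_n-\lambda^2\Pr[\xi\ge2]\,i_n .$$
As $\Lambda\le1$, it follows that $i_n\to0$.

Fix $k\ne0$, and let $\varphi,\varphi'$ be the values of $\widehat g_n(k)=\E[e^{-ik\theta}\mid Z_n]$ in the two copies. They are bounded and have mean $0$, so $\E\varphi\overline{\varphi'}\to0$ by Pinsker's inequality. But
$$\E\varphi\overline{\varphi'}=\E\bigl|\E[\varphi\mid\theta]\bigr|^2\ge\bigl|\E\varphi e^{ik\theta}\bigr|^2=\bigl(\E|\varphi|^2\bigr)^2.$$
Thus $\widehat g_n(k)\to0$ in probability. If $F_J$ is the Fej\'er kernel of degree $J$, then $\|g_n-F_J*g_n\|_1\le\|W-F_J*W\|_1$, which tends to $0$ as $J\to\infty$. Hence $\E\|g_n-1\|_1\to0$. Replacing the subtrees of the root one at a time by independent copies gives $\eps_n\le\kappa(\E w)^2\,\E\|g_{n-1}-1\|_1$, and the lemma follows.
\end{proof}

The two lemmas prove the first assertion of Theorem~\ref{thm:Recovery}. For any estimator, expanding the square and using exchangeability, we get
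$$\E\ov(\hat\theta)^2\le\frac2N+2\,\E\bigl|\E[e^{i(\theta_1-\theta_2)}\mid\G,(w_v)]\bigr|\to0 .$$
This completes the proof of the first part.

\subsection{The regime $\beta>\beta_c$}

Since the weights are hidden, we set aside some vertices and use them to estimate and to truncate the weights of the others. Take disjoint sets $U_1,U_2,U_3$ of $\lfloor\eps N\rfloor$ vertices each. Let $V'$ be the set of the remaining $n$ vertices. For $v\in V'$, let $d_i(v)$ be the number of its neighbours in $U_i$. With $b=\eps\kappa\,\E w$, and with constants $\eps,M,M'$ chosen below, put
$$X_v=\min\{d_1(v),M'\}/b,\qquad Y_v=\min\{d_2(v),M'\}/b,\qquad \chi_v=\one_{\{d_3(v)\le M\}}.$$
Let $A$ be the adjacency matrix. For a sequence $\pi=(v_0,\dots,v_\ell)$ of distinct vertices of $V'$, set
$$a(\pi)=\prod_{j=0}^\ell\chi_{v_j}\prod_{j=1}^\ell\Bigl(A_{v_{j-1}v_j}-\frac{\kappa X_{v_{j-1}}Y_{v_j}}N\Bigr).$$
We will estimate $\cos(\theta_u-\theta_v)$ through the sum of $a(\pi)$ over all such paths from $u$ to $v$.

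We condition on the positions of the vertices set aside. Given $x_v=x$, the variables $X_v,Y_v,\chi_v$ are independent. Call their means $g_1(x)$, $g_2(x)$ and $h(x)^2$. Define operators on $L^2(\mathsf m)$ by the kernels
$$K(x,x')=n\,h(x)\bigl[p(x,x')-\kappa g_1(x)g_2(x')/N\bigr]h(x'),\qquad K^+(x,x')=n\,h(x)p(x,x')h(x').$$
Let $h_0(w)^2=\Pr[\mathsf{Po}(bw)\le M]$, $g_0(w)=\E\min\{\mathsf{Po}(bw),M'\}/b$ and $\kappa'=(1-3\eps)\kappa$. The limiting kernels are
$$K_0^+=\kappa'h_0(w)\,ww'W(\theta-\theta')\,h_0(w'),\qquad K_0=K_0^+-\kappa'h_0(w)g_0(w)g_0(w')h_0(w').$$

Put $\Delta_*=\kappa'\E[h_0(w)^2w^2]$ and $\mu=\Delta_*\lambda$. As $M\to\infty$, we have $\Delta_*\to(1-3\eps)\Delta$, also when $\Delta=\infty$. So we can fix $\eps$ and $M$ such that
$$\varrho:=\Delta_*/\mu^2<1.$$
In particular $\Delta_*>\mu>1$. On functions of the form $\varphi(w)e^{ik\theta}$, the operator $K_0^+$ has rank one and eigenvalue $\Delta_*\lambda_{|k|}$. The operator $K_0$ agrees with it for $k\ne0$. For $k=0$ the norm of $K_0$ tends to $0$ as $M'\to\infty$, because $g_0(w)\uparrow w$. We fix $M'$ so large that $\|K_0\|=\mu$. Note that $\|K_0^+\|=\Delta_*$. Finally, let $\ell=\lceil\log N/\log(1/\varrho)\rceil$.

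By~\eqref{eq:p}, the conditional mean of $d_3(v)$ is at least $cw_v$ when $t_v\le R$, and $\chi_v=0$ when $t_v>R$. A Chernoff bound then gives
\begin{equation}\label{eq:h}
h(x)+h_0(w)\le Ce^{-cw}.
\end{equation}

\begin{lemma}\label{lem:Operators}
A.a.s.\ the positions of the vertices set aside are such that $\|K-K_0\|$, $\|K^+-K_0^+\|$ and $\|h-h_0\|_2$ are at most $N^{-c}$.
\end{lemma}

\begin{proof}
Fix $1<r<\min\{2,\gamma,1/\beta\}$. Given $x_v=x$, write $p_z=p(x,x_z)$ for $z\in U_i$. By Le Cam's inequality, the total variation distance between the law of $d_i(v)$ and $\mathsf{Po}(bw)$ is at most $\sum_zp_z^r+|\sum_zp_z-bw|$. We average over the $x_z$. Lemma~\ref{lem:p} gives $\E\sum_z p_z^r\le Cw^rN^{1-r}$, and~\eqref{eq:p} gives the same bound on $|\E\sum_z p_z-bw|$. By the von Bahr--Esseen inequality, the same bound holds for $\E|\sum_z(p_z-\E p_z)|^r$.

As $\E w^r<\infty$, Markov's inequality shows that a.a.s.\ $h^2-h_0^2$ and $g_i-g_0$ have polynomially small norms in $L^1(\mathsf m)$. These functions are bounded. So by~\eqref{eq:h}, the functions $w(h-h_0)$ and $hg_i-h_0g_0$ have polynomially small norms in every $L^s(\mathsf m)$ with $s<\infty$.

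Replacing $np$ by $\kappa'ww'W$ changes the kernels by at most $CN^{1-r}W^r$, by~\eqref{eq:p} and~\eqref{eq:h}. This has operator norm $O(N^{1-r})$. By Young's inequality, the kernel $W$ maps $L^2(\mathsf m)$ into $L^{s'}(\mathsf m)$ for some $s'>2$. So by H\"older's inequality, replacing $wh$ by $wh_0$ on either side also has a polynomially small effect. The same holds for the rank-one term.
\end{proof}

We assume the conclusion of Lemma~\ref{lem:Operators} from now on. Since $\ell=O(\log N)$, it gives
\begin{equation}\label{eq:Powers}
\|K^\ell-K_0^\ell\|=o(\mu^\ell),\qquad\|K^m\|\le2\mu^m,\qquad\|(K^+)^m\|\le2\Delta_*^m\qquad\text{for }m\le\ell.
\end{equation}

\begin{lemma}\label{lem:Moments}
For distinct $u,v\in V'$, with sums over paths of length $\ell$ from $u$ to $v$,
$$\sum_\pi\E[a(\pi)\cos(\theta_u-\theta_v)]\ge c\,\frac{\mu^\ell}n,\qquad\sum_{\pi,\pi'}\bigl|\E[a(\pi)a(\pi')]\bigr|\le C\,\frac{\mu^{2\ell}}{n^2}.$$
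\end{lemma}

\begin{proof}
There are $(1+o(1))n^{\ell-1}$ paths, and each contributes $n^{-\ell}\operatorname{Re}\langle he^{i\theta},K^\ell he^{i\theta}\rangle$ to the first sum. By~\eqref{eq:Powers}, the inner product is $(1+o(1))\mu^\ell(\E h_0^2w)^2/\E h_0^2w^2$. This proves the first bound.

For the second, the common vertices and edges of $\pi$ and $\pi'$ form $k+1$ disjoint subpaths, for some $k\ge0$. We call these \emph{blocks}; a block may be a single vertex. They are separated by $k$ \emph{gaps} along $\pi$ and by $k$ \emph{ears} along $\pi'$. The \emph{shape} of the pair records the length of each ear and the positions of its ends on $\pi$. There are at most $(\ell+1)^{3k}$ shapes with $k$ ears.

Suppose that the blocks have $s$ edges in total. Then the union has $2\ell-s$ edges, and $2\ell-s-k-1$ vertices other than $u,v$. We multiply the factor of each edge of the union by $n$. The total contribution of a shape is then at most $n^{-k-1}$ times the absolute value of the rescaled expectation.

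Given the variables $(x_z,X_z,Y_z,\chi_z)$, the edges are independent. By~\eqref{eq:p}, the rescaled mean of a common edge is at most $(1+C/N)np$ in absolute value. Also, the rescaled mean of any edge is at most $Cww'\tilde W$ in absolute value, where $\tilde W=\min\{W,n\}$.

Call a block, gap or ear \emph{long} if its length $m$ is at least a large constant $m_0$. We integrate out the interior vertices of the long pieces before taking absolute values. For a gap or an ear with ends $z,z'$, this gives $\langle\varphi_z,K^{m-2}\psi_{z'}\rangle$, where $|\varphi_z(x)|\le Cw_zW(\theta-\theta_z)$ and similarly for $\psi_{z'}$. Now $|K|\le CW$, and a fixed convolution power of $W$ is bounded, by Young's inequality. We use this for a fixed number of factors at each end, and~\eqref{eq:Powers} for the other factors. The result is at most $C\mu^mw_zw_{z'}$ in absolute value. In the same way, a long block gives at most $C\Delta_*^mw_zw_{z'}$.

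Replace each long piece by a single edge. This leaves a connected loopless multigraph with $O(k+1)$ vertices and maximum degree at most $4$. It has $k$ more edges than a spanning tree. After we take out the factor $\Delta_*^s\mu^{2(\ell-s)}=\mu^{2\ell}\varrho^s$, each edge carries at most $Cww'\tilde W$. By~\eqref{eq:h}, the weights integrate to at most $C^{k+1}$.

To integrate the angles, order the vertices so that each one after the first has $j\ge1$ edges to earlier ones, and start from the last. Let $r$ be as in Lemma~\ref{lem:Operators} and let $\delta=(r-1)/3$. By H\"older's inequality, a vertex contributes at most $\int\tilde W^j\le Cn^{(j-1)(1-\delta)}$, as $j\le4$. The numbers $j-1$ sum to $k$. So the shape contributes at most
\begin{equation}\label{eq:Shape1}
C^{k+1}n^{-1-\delta k}\mu^{2\ell}\varrho^s .
\end{equation}
The bound for a long ear does not involve the angles. If there is one, we may delete it before integrating them, which leaves the multigraph connected. The contribution is then at most
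\begin{equation}\label{eq:Shape2}
C^{k+1}n^{-2-\delta(k-1)}\mu^{2\ell}\varrho^s .
\end{equation}

If no ear is long, then $s\ge\ell-km_0$ and $\varrho^s\le C^k/n$. By~\eqref{eq:Shape1}, these shapes contribute $O(\mu^{2\ell}/n^2)$ in total. There are at most $s+1$ shapes with $k=1$ and a given $s$, and $\sum_s(s+1)\varrho^s<\infty$. So by~\eqref{eq:Shape2}, the shapes whose only ear is long also contribute $O(\mu^{2\ell}/n^2)$. The remaining shapes contribute at most $\mu^{2\ell}n^{-2}\sum_{k\ge2}(\ell+1)^{3k}C^{k+1}n^{-\delta(k-1)}=o(\mu^{2\ell}/n^2)$.
\end{proof}

We can now describe the algorithm. Colour $V'$ uniformly at random with $\ell+1$ colours, independently $\lceil e^{\ell+1}\rceil$ times. A given path receives distinct colours with probability $p_0=(\ell+1)!/(\ell+1)^{\ell+1}\ge e^{-\ell-1}$. Let $\omega_\pi$ be the fraction of the colourings in which this happens, divided by $p_0$. Then $\E\omega_\pi=1$ and $0\le\E\omega_\pi\omega_{\pi'}\le2$.

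Fix $u\in V'$ and let $S_v=n\mu^{-\ell}\sum_\pi\omega_\pi a(\pi)$, summing over the paths from $u$ to $v$. Since $2^\ell$ and $e^\ell$ are polynomial in $N$, these sums can be computed in polynomial time, by dynamic programming over the last vertex and the set of colours used. Lemma~\ref{lem:Moments} gives $\E[S_v\cos(\theta_u-\theta_v)]\ge c$ and $\E S_v^2\le C$. For a large constant $B$, the variable $y_v=B^{-1}S_v\one_{\{|S_v|\le B\}}$ therefore satisfies
$$\E[y_v\cos(\theta_u-\theta_v)]\ge c/B-C/B^2>0.$$
Put $y_v=0$ for $v=u$ and for $v\notin V'$. The algorithm returns $\hat\theta_v=0$ with probability $(1+y_v)/2$, and $\hat\theta_v=\pi$ otherwise. Then
$$\E\ov(\hat\theta)\ge\frac1N\operatorname{Re}\E\Bigl[e^{i\theta_u}\sum_ve^{i(\hat\theta_v-\theta_v)}\Bigr]=\frac1N\sum_v\E[y_v\cos(\theta_u-\theta_v)],$$
which is bounded away from $0$. This completes the proof of Theorem~\ref{thm:Recovery}.

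\section{Hyperbolic random graphs as Chung--Lu graphs}\label{sec:CL}

We now prove Theorem~\ref{thm:Contiguity}, starting with its easier second part. We drop the subscript $N$ from $P_N$ and $Q_N$.

\subsection{Short cycles}

Let $\Delta_M=\kappa\,\E[w^2\one_{\{w\le M\}}]$. If $\Delta<\infty$, take $M=\infty$. Otherwise take a finite $M$ with $\Delta_M\lambda^2\ge1$. Let $N_k$ be the number of $k$-cycles all of whose weights are at most $M$. Put $\nu_k=\Delta_M^k/(2k)$ and $\tau_k=W^{*k}(0)$.

Suppose that we keep only the edges with $W\le B$ whose ends have weight at most $B$. The connection probabilities are then $O(1/N)$. By the method of moments, any finitely many cycle counts converge to independent Poisson variables, since disjoint cycles are independent and overlapping ones contribute $O(1/N)$. As $B\to\infty$, the limiting means increase to $\nu_k\tau_k$, while $\E_PN_k\le\nu_k\tau_k$ by Lemma~\ref{lem:p}. So if all the $\tau_k$ with $k\ge3$ are finite, then under $P$ the $N_k$ converge to independent Poisson variables with means $\nu_k\tau_k$. If $\tau_3=\infty$, then $N_3\to\infty$ in probability. Under $Q$ the same argument gives Poisson limits with means $\nu_k$.

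If $\beta\ge2/3$, then $|\theta\phi(\theta-\phi)|^{-\beta}$ is not integrable near the origin. Hence $\tau_3=\infty$, and $N_3$ separates the two models. If $\beta<2/3$, then $W\in L^{3/2}$, so $W^{*k}$ is continuous for $k\ge3$ and $\tau_k=1+2\sum_{j\ge1}\lambda_j^k\ge1+2\lambda^k$. For $\beta\ge\beta_c$ this gives
$$\sum_{k\ge3}\nu_k(\sqrt{\tau_k}-1)^2\ge c\sum_{k\ge3}\frac{(\Delta_M\lambda^2)^k}k=\infty.$$
By Kakutani's criterion, the two limiting product laws are singular. So finitely many counts separate the models with arbitrarily small error. This proves the second part of Theorem~\ref{thm:Contiguity}.

\subsection{Contiguity}

From now on $\beta<1/2$ and $\Lambda<1$. Thus $W\in L^2$ and $\E w^2<\infty$. Since $ww'W$ is square integrable, a union bound shows that a.a.s.\ all pairs have $q=o(1)$ and $p\le1/2$.

We will compare $Q$ with a model that has slightly more contrast than $P$. For $\rho<1$ close to $1$, let $P^\rho$ be defined like $P$, with the connection probability
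$$p^\rho=q+\frac{\min\{p,1/2\}-q}\rho$$
for pairs with $q\le1/4$, and $p^\rho=p$ for the others. By Lemma~\ref{lem:p} and~\eqref{eq:p},
\begin{equation}\label{eq:prho}
0\le p^\rho\le\min\{1,2qW\},\qquad|p^\rho-qU|\le C(qW)^2,\qquad\text{where }U=1+(W-1)/\rho.
\end{equation}

\begin{lemma}\label{lem:Domination}
For every $\eta>0$ there are $\rho<1$ and $K$ such that $P^\rho(A)\le\eta+KQ(A)$ for all large $N$ and all events $A$.
\end{lemma}

We first deduce the theorem from this lemma. Let $T$ be the operator that resamples each pair from the Chung--Lu model with probability $1-\rho$, independently. It preserves $Q$, and it maps $P^\rho$ to a law within $o(1)$ of $P$ in total variation. Applying the lemma to the level sets of $T\one_A$ gives $P(A)\le\eta+KQ(A)+o(1)$. Thus $Q(A_N)\to0$ implies $P(A_N)\to0$.

For the converse, restrict attention to weights with all $q\le1/4$, and let $L=dP^\rho/dQ$. The lemma gives $P^\rho(L>K/\eta)\le2\eta$. So outside a set of weights of probability $4\eta+o(1)$, the conditional $P^\rho$-probability that $L\le K/\eta$ is at least $1/2$. Condition on such weights, and let $u=(1-\rho)/(1+\rho)$. Then $\E_QL^u\ge\frac12(K/\eta)^{u-1}$.

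The reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen~\cite{MOS} states that $\|Tf\|_{u'}\ge\|f\|_u$ on any finite product probability space, whenever $f\ge0$, $u'<u<1$ and $\rho\le(1-u)/(1-u')$. Taking $u'=-u$, we get $\E_Q(TL)^{-u}\le2(K/\eta)^{1-u}$. Since $TL$ is the density of the resampled law, for every $y>0$ we have
$$Q(A)\le4\eta+2(K/\eta)^{1-u}y^u+P(A)/y+o(1).$$
Thus $P(A_N)\to0$ implies $Q(A_N)\to0$, as required.

\begin{proof}[Proof of Lemma~\ref{lem:Domination}]
We prove the lemma with $6\eta$ in place of $\eta$. The plan is to put the singularity of $W$ and the heavy vertices into a subcritical layer, to condition on that layer, and to apply the second moment method to the other edges.

\medskip\noindent\emph{The two layers.}
Call a vertex \emph{light} if its weight is at most $M$, and call a pair light if both its vertices are. Let $k_2(w,w')$ equal $3\eps\kappa ww'$ on light pairs and $\kappa ww'$ otherwise. Let $b$ be the $L^2$ norm of $k_2$. We fix $\eps$ so small and $M$ so large that
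$$b\le1/4,\qquad\Lambda+b<1,\qquad\Lambda(1+4b/\eta)<1.$$

Choose $\beta'<\beta$ with $W_{\beta'}\le(1+\eps/2)W$, and let $Z=F_J*W_{\beta'}$. The Fej\'er kernel satisfies $F_J(\phi)\le C/|\phi|$ on $[-\pi,\pi]$. Splitting the convolution according to whether $|\theta-\phi|<|\theta|/2$, we find that $Z\le CW_{\beta'}$ uniformly in $J$. Hence $Z\le W$ in a fixed neighbourhood of $0$. Outside it, $Z\to W_{\beta'}$ uniformly. So we can fix $J$ such that $Z\le(1+\eps)W$. By~\eqref{eq:Fourier} and Theorem~\ref{thm:Entropy},
\begin{equation}\label{eq:Z}
0\le\widehat Z(k)\le\lambda\quad\text{for }k\ne0,\qquad D(Z*f)\le\lambda^2D(f).
\end{equation}
Finally, fix $\rho<1$ such that~\eqref{eq:prho} holds and $U\ge(1-\eps)W$.

For a pair $e$, let $\bar a_e=(1-3\eps)q_e$ if $e$ is light, and $\bar a_e=0$ otherwise. Let $a_e=\bar a_eZ$. For large $N$ we have $a_e\le p_e^\rho$. On a light pair with $W\le\sqrt N$ this follows from~\eqref{eq:prho}, and on the other light pairs $p_e^\rho\ge c/\sqrt N$. Put
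$$s_e=\frac{p_e^\rho-a_e}{1-a_e},\qquad\bar s_e=\frac{q_e-\bar a_e}{1-\bar a_e}.$$
Under $P^\rho$, the graph is the union of two conditionally independent layers: a layer $\Gamma$ with probabilities $a_e$, and a layer $H$ with probabilities $s_e$. Under $Q$ the same holds with $\bar a_e$ and $\bar s_e$. It suffices to prove the lemma for the laws of the two layers and the weights.

The layers satisfy the assumptions of Lemma~\ref{lem:Reduction}. In the limiting tree, let $I_n(w)$ be the value of $I(\theta_o;Y_n)$ when the root has weight $w$. All angular increments have densities at most $CW$, so $I_1(w)\le Cw$. Using~\eqref{eq:Z} on the edges of $\Gamma$, and ordinary data processing on those of $H$, we get
$$I_{n+1}(w)\le\E_{w'}\bigl[(\lambda^2\kappa ww'+k_2(w,w'))I_n(w')\bigr].$$
Hence $\|I_{n+1}\|_2\le(\Lambda+b)\|I_n\|_2$, and $\eps_n\to0$ by Pinsker's inequality. So the conclusion of Lemma~\ref{lem:Reduction} holds under $P^\rho$, even when both layers are observed.

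\medskip\noindent\emph{The layer $H$.}
In this step we condition on the weights. We discard an event of probability $o(1)$, so that $\max_eq_e=o(1)$ and the finitely many empirical averages of the weights used below are within $o(1)$ of their means. Let $m_e$ be the angular average of $s_e$, and let $V_e=s_e/m_e$. By~\eqref{eq:prho} and the fact that $W\in L^2$,
\begin{equation}\label{eq:s}
cq_e\le\bar s_e\le q_e,\qquad m_e=\bar s_e+O(q_e^2),\qquad V_e\le CW,\qquad\sum_eq_e^2\le C.
\end{equation}
The matrix $\mathbf M=(m_{uv})$, with zero diagonal, has Frobenius norm $b+o(1)\le2b\le1/2$. By rotation invariance, a given forest is contained in $H$ with $P^\rho$-probability $\prod m_e$.

For each $H$, fix a spanning forest $\mathcal F$ with the same components. Let $\mu_H$ be the following law of the angles. In each component one angle is uniform, and the increment along each $e\in\mathcal F$ has density $V_e$, all independently. Let $\Xi(\theta,H)$ be the density of the $P^\rho$-law of $(\theta,H)$ with respect to $Q(H)\mu_H(d\theta)$. Explicitly,
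$$\log\Xi=\sum_{e\in H\setminus\mathcal F}\log V_e+\sum_{e\in H}\log\frac{m_e}{\bar s_e}+\sum_{e\notin H}\log\frac{1-s_e}{1-\bar s_e}.$$
By~\eqref{eq:s} and the inequality $\log y\le y-1$, each pair contributes at most $Cq_e^2$ to the $P^\rho$-expectation of the last two sums. Every edge in the first sum lies on a cycle. Now $\int V_e\log^+V_e\le C$, and a convolution of two or more of the $V_e$ is at most $C$. So the first sum has expectation at most $C\sum_{k\ge3}\operatorname{tr}\mathbf M^k\le C$. Thus $\E\log\Xi\le C$. Since the negative part of a log-density has expectation at most $1$, there is a constant $K_0$ such that
\begin{equation}\label{eq:Xi}
P^\rho(\Xi>K_0)\le\eta .
\end{equation}

For a component $S$ of $H$, let $w(S)$ be the total weight of its light vertices. Write $\mathbf w=(w_v)$. Summing over paths, the expectation of $\sum w_uw_v$ over connected pairs $u\ne v$ is at most $\sum_{k\ge1}\langle\mathbf w,\mathbf M^k\mathbf w\rangle\le4b\|\mathbf w\|^2$. So with probability at least $1-\eta$,
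\begin{equation}\label{eq:Components}
\sum_Sw(S)^2\le(1+4b/\eta)\|\mathbf w\|^2 .
\end{equation}

Large components contribute little to this sum. Indeed, $(\mathbf M^k\mathbf w)_z\le C2^{-k}w_z$ for all $k\ge0$. Hence, given that a path is present, the expected order of its component is at most $C\sum_zw_z$, where $z$ runs over the path. The order exceeds $B$ with probability at most $C\sum_z\min\{1,w_z/B\}$. Summing over the paths through each $z$, we obtain
$$\E\sum_{S:|S|>B}w(S)^2\le C\sum_z\Bigl(\sum_{k\ge0}(\mathbf M^k\mathbf w)_z\Bigr)^2\min\{1,w_z/B\}\le C\sum_zw_z^2\min\{1,w_z/B\}.$$
For large $B$ this is an arbitrarily small multiple of $N$. Put $\tau=\kappa\lambda^2$, so that $\tau\|\mathbf w\|^2/N\to\Lambda$. In view of~\eqref{eq:Components}, we can fix $\Lambda'<1$ and $B$ such that, with probability at least $1-2\eta$,
\begin{equation}\label{eq:Good}
\frac\tau N\Bigl(\sum_Sw(S)^2+4J^2\sum_{S:|S|>B}w(S)^2\Bigr)\le\Lambda'.
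\end{equation}

\medskip\noindent\emph{The second moment.}
Let $e_1,\dots,e_{2J}$ be the functions $\sqrt2\cos k\theta$ and $\sqrt2\sin k\theta$, for $1\le k\le J$. By~\eqref{eq:Z}, we can write $Z(\theta-\phi)-1=\sum_iz_ie_i(\theta)e_i(\phi)$ with $0\le z_i\le\lambda$. For two vectors of angles $\theta,\theta'$, define $Y\in\mathbb R^{4J^2}$ by
$$Y_{ij}=N^{-1/2}\sum_{v\text{ light}}w_ve_i(\theta_v)e_j(\theta_v').$$
Let $L_\theta$ be the density of the law of $\Gamma$ given $\theta$, with respect to its law under $Q$. The diagonal terms of the squares below have a non-negative sum, so
\begin{equation}\label{eq:Second}
\E_QL_\theta L_{\theta'}=\prod_{e\text{ light}}\Bigl(1+\frac{(a_e(\theta)-\bar a_e)(a_e(\theta')-\bar a_e)}{\bar a_e(1-\bar a_e)}\Bigr)\le C\exp\Bigl(\frac\kappa2\sum_{i,j}z_iz_jY_{ij}^2\Bigr)\le Ce^{\tau|Y|^2/2}.
\end{equation}

Suppose that $H$ satisfies~\eqref{eq:Good}, and let $\theta,\theta'$ be independent with law $\mu_H$. For $t\in\mathbb R^{4J^2}$, the variable $\langle t,Y\rangle$ is a sum of independent centred terms, one for each component. The term of $S$ has variance at most $|t|^2w(S)^2/N$ and absolute value at most $2J|t|w(S)/\sqrt N$. If $|S|>B$, we apply Hoeffding's lemma to it. Otherwise we use the bound $\log\E e^\xi\le\frac12e^{\|\xi\|_\infty}\Var\xi$, valid for centred $\xi$. This gives $\delta>0$ and $\Lambda''<1$ such that
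$$\E e^{\langle t,Y\rangle}\le\exp\bigl(\Lambda''|t|^2/(2\tau)\bigr)\qquad\text{for }|t|\le\delta\sqrt N.$$
Let $g$ be a standard Gaussian vector. If $|Y|\le\delta\sqrt N/(2\tau)$ and $N$ is large, then
$$\E_g\bigl[e^{\sqrt\tau\langle g,Y\rangle}\one_{\{\sqrt\tau|g|\le\delta\sqrt N\}}\bigr]=e^{\tau|Y|^2/2}\Pr\bigl[|\sqrt\tau g+\tau Y|\le\delta\sqrt N\bigr]\ge\tfrac12e^{\tau|Y|^2/2}.$$
Consequently,
\begin{equation}\label{eq:Restricted}
\E\bigl[e^{\tau|Y|^2/2}\one_{\{|Y|\le\delta\sqrt N/(2\tau)\}}\bigr]\le2\,\E e^{\Lambda''|g|^2/2}\le C.
\end{equation}

Now sample the weights and the layers from $P^\rho$, and let $\theta,\theta'$ be independent samples from the conditional law of the angles. By the conclusion of Lemma~\ref{lem:Reduction},
$$\frac{\E|Y|^2}N\le\frac CN+M^2\,\E\Bigl(\E\Bigl[\sum_{k=1}^J2\cos k(\theta_1-\theta_2)\Bigm|\Gamma,H,\mathbf w\Bigr]\Bigr)^2\to0.$$
Let $\mathcal A$ be the event that the weights are not discarded, that $H$ satisfies~\eqref{eq:Good}, that $\Xi(\theta,H)$ and $\Xi(\theta',H)$ are at most $K_0$, and that $|Y|\le\delta\sqrt N/(2\tau)$. By~\eqref{eq:Xi} and the above, its probability is at least $1-4\eta-o(1)$.

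The likelihood ratio of the two layers is $\mathcal L=\int\Xi(\theta,H)L_\theta\,\mu_H(d\theta)$, and the conditional law of the angles is $\Xi(\theta,H)L_\theta\,\mu_H(d\theta)/\mathcal L$. So by~\eqref{eq:Second} and~\eqref{eq:Restricted},
$$\E_{P^\rho}[\mathcal L\one_{\mathcal A}]=\E_Q\iint\Xi(\theta,H)\,\Xi(\theta',H)\,L_\theta L_{\theta'}\one_{\mathcal A}\,\mu_H(d\theta)\mu_H(d\theta')\le CK_0^2 .$$
For a large constant $K$, Markov's inequality gives $P^\rho(\mathcal L>K)\le6\eta$. Hence $P^\rho(A)\le6\eta+KQ(A)$ for every event $A$.
\end{proof}

\section{Conclusions - Open Questions}

For a fixed degree distribution with $1<\Delta<\infty$, a hyperbolic random graph changes twice as the temperature rises. It loses its clustering at $\beta=1$, but its angles remain recoverable until $\beta=2/(1+\sqrt\Delta)$. If the degrees have infinite variance, the second transition never occurs.

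Several questions remain. Are the two models contiguous for $1/2\le\beta<\min\{\beta_c,2/3\}$? We expect so, but our bound on $\E\log\Xi$ needs $W\in L^2$. What is the best possible overlap above the threshold, and does belief propagation attain it? Does Theorem~\ref{thm:Entropy} hold for the kernel $|x-y|^{-\beta d}$ on the sphere $\mathbb S^d$, whose first non-trivial normalised eigenvalue is again $\beta/(2-\beta)$? This is the inequality needed to locate the transition on hyperbolic spaces of higher dimension.

\end{document}
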